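\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
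\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Generalized doubling: a short proof]{Generalized Doubling and Tensor Product $L$-Functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 11F66, 22E50, 22E55}
\keywords{Doubling method, Speh representation, Rankin--Selberg $L$-function, unramified computation}

\begin{abstract}
We give a short proof of the theorem of Cai, Friedberg, Ginzburg and Kaplan that the generalized doubling integral represents the partial tensor product $L$-function of $\Sp_{2n}\times\GL_k$ and $\SO_{2n}\times\GL_k$. The main new step is the unramified computation. We write the local integral, divided by its expected value, as a formal power series supported in a cone. Two rank one calculations show that this series is invariant under the Weyl group of type $B_k$, and this forces it to be $1$.
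\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Most integral representations of automorphic $L$-functions unfold to a model which only some cuspidal representations possess. The doubling integral of Piatetski-Shapiro and Rallis \cite{PSR} unfolds to a matrix coefficient, and so applies to all cuspidal representations of a classical group, twisted by characters. Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK} extended it to twists by $\GL_k$. Their construction has since led to a theory of local factors and to functorial lifts of non-generic representations \cite{CFK22,CFK}. Here we give a simpler proof of their main theorem.

Let $F$ be a number field with adeles $\A$, and let $\psi$ be a nontrivial character of $F\bs\A$. Let $G$ be one of the split groups treated in \cite{CFGK}, namely $\Sp_{2n}$ or $\SO_{2n}$. In the second case we take $n\geq2$, as is implicit there, since automorphic forms on the torus $\SO_2$ are not square-integrable. Put $\epsilon=1$ for $\Sp_{2n}$ and $\epsilon=-1$ for $\SO_{2n}$, and set
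\[
c=2n,\qquad \alpha=kc+\epsilon .
\]
Let $\pi$ and $\tau$ be irreducible cuspidal automorphic representations of $G(\A)$ and $\GL_k(\A)$. The generalized Speh representation $\cE_\tau$ of $\GL_{kc}(\A)$ gives a Siegel Eisenstein series $E(h;f,s)$ on $H=\Sp_{2kc}$ or $\SO_{2kc}$. For $\varphi_1,\varphi_2$ in the space of $\pi$, the integral of \cite{CFGK} is
\begin{equation}\label{eq:Z}
Z(s,\varphi_1,\varphi_2,f)=\int_{[G\times G]}\int_{[U]}\varphi_1(g_1)\overline{\varphi_2(g_2)}\,E(u(g_1,g_2);f,s)\,\psi_U(u)\,du\,dg_1\,dg_2 .
\end{equation}
Here $[L]=L(F)\bs L(\A)$, and the remaining notation is explained in \S~\ref{integral}. Define
\[
b(s,\tau)=\big[L(\alpha s+n+\tfrac12,\tau)\big]_{\Sp}\prod_{j=1}^nL(2\alpha s+2j,\tau,\wedge^2)\,L(2\alpha s+2j-1,\tau,\Sym^2),
\]
where a factor $[\cdots]_{\Sp}$ is present only for $G=\Sp_{2n}$.

\begin{theorem}[\cite{CFGK}]\label{thm:main}
Let $S$ be a finite set of places, containing the archimedean ones, outside which $\pi$, $\tau$ and $\psi$ are unramified. If $\varphi_1,\varphi_2$ and $f$ are unramified outside $S$, then for $\Real(s)\gg0$,
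\begin{equation}\label{eq:main}
Z(s,\varphi_1,\varphi_2,f)=Z_S(s,\varphi_1,\varphi_2,f)\,\frac{L^S(\alpha s+\frac12,\pi\times\tau)}{b^S(s,\tau)},
\end{equation}
where $Z_S$ is the absolutely convergent integral \eqref{eq:unfolded}, taken over $F_S=\prod_{\nu\in S}F_\nu$ instead of $\A$. Both $Z$ and $Z_S$ continue meromorphically to $\C$. For each $s_0\in\C$ the data can be chosen, with $f$ finite under a maximal compact subgroup, so that $Z_S$ is holomorphic and nonzero at $s_0$.
\end{theorem}

The theorem follows from the unfolding (Theorem~\ref{thm:unfold}) and the unramified computation (Theorem~\ref{thm:unr}). The latter is the longest part of \cite{CFGK}. There a decomposition of the functional on $\cE_\tau$ and a series of conjugations reduce the integral to one for $\GL_n\times\GL_k$, and then to one for $\GL_1\times\GL_k$. This is compared with Rankin--Selberg integrals by means of a uniqueness theorem and Bernstein's continuation principle. The later treatments known to us rely on this computation or follow the same route.

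We use none of these steps. We regard the Satake parameters $x_1,\ldots,x_k$ of $\tau|\det|^{\alpha s}$ as variables. The local integral becomes a formal power series in
\[
x_1/x_2,\ \ldots,\ x_{k-1}/x_k,\ x_k
\]
with constant term $1$. Divide it by the expected answer. One Fourier transform on $\Mat_c$ shows that the quotient is invariant under $x_j\leftrightarrow x_{j+1}$. The case $k=1$, which we also prove, shows that it is invariant under $x_k\mapsto x_k^{-1}$. A power series with these symmetries is constant. In addition, we need no local estimates or asymptotic expansions, because the convergence and continuation of $Z_S$ follow from those of the Eisenstein series. Finer statements about a single ramified place are not needed for Theorem~\ref{thm:main} and are not discussed; for these see \cite{CFK22,Kap}.

The unramified computation appears to be new, but its ingredients have a history. Obtaining Weyl group invariance from rank one is the method of Jacquet \cite{Jac} and Casselman and Shalika \cite{CS}; see also \cite{KMS}, and \cite{HKP} for the use of variable Satake parameters. Playing a functional equation against the support of a power series in the Satake parameters goes back at least to \cite{JPSS}. Lemma~\ref{lem:A} and formula \eqref{eq:D0} belong to the theory of unramified Speh representations; see Zelingher \cite{Zlg}, and Loh and Pikaz \cite{LP}, who also use Godement sections. Lemma~\ref{lem:B} belongs to the classical doubling method, and our proof is a version of the reduction in \cite{PSR,LR}. A global argument for local bounds appears in Kaplan \cite{Kap}.

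The unfolding was already simplified by Cai \cite{Cai}, who replaced the matrix computations of \cite{CFGK} by linear algebra; see \cite{GS,Hou} for generalizations. We use the same three reasons for vanishing as \cite{CFGK,Cai}, in Cai's formulation. We shorten the argument by choosing graded orbit representatives, so that the relevant orbits can be read off from the trace form. The same device proves the local properties of $\cE_\tau$.

No result of \cite{CFGK} or of its sequels is assumed. In \S~\ref{global} we define the integral, treat the Speh representation and carry out the unfolding. In \S~\ref{local} we state the unramified computation, deduce Theorem~\ref{thm:main}, and then prove the computation.

\section{The global construction}\label{global}

\subsection{The integral}\label{integral}
For a graded vector space $X=\bigoplus X_i$, let $U(X)$ be the group of $u\in\GL(X)$ such that $(u-1)X_i\subset X_{<i}$ for all $i$. An endomorphism $T$ of degree one defines a character $\psi_T(u)=\psi(\tr Tu)$ of $U(X)$. For a unipotent group $L$ we give $[L]$ volume $1$. Induction is normalized.

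Let $V$ be the standard representation of $G$, with a basis $v_1,\ldots,v_c$ in which the form is antidiagonal with entries $\pm1$. Consider the sum of $2k$ copies of $V$,
\[
\V=\bigoplus_{|i|<k}Ve_i\ \oplus\ Ve',\qquad
\langle ve_i,v'e_{-i}\rangle=(-1)^i\langle v,v'\rangle,\qquad
\langle ve',v'e'\rangle=-\langle v,v'\rangle,
\]
all other pairings being zero. Let $H$ be the identity component of its isometry group. Grade $\V$ by placing $Ve_i$ in degree $i$ and $Ve'$ in degree $0$. The Lie algebra of $H$ contains the element $N$ of degree one given by
\[
N(ve_i)=ve_{i+1}\quad(i<k-1),\qquad N(Ve_{k-1})=N(Ve')=0.
\]
Put
\[
U=H\cap U(\V),\qquad \psi_U(u)=\psi(\tfrac12\tr Nu)=\psi\Big(\sum_{i<0}\tr u_{i,i+1}\Big),
\]
where $u_{i,i+1}$ is the block of $u$ mapping $Ve_{i+1}$ to $Ve_i$. Let $(g_1,g_2)\in G\times G$ act by $g_1$ on each $Ve_i$ and by $g_2$ on $Ve'$. This action preserves the grading and commutes with $N$, so it normalizes $U$ and fixes $\psi_U$.

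For a Lagrangian $X\subset\V$, let $P_X$ be its stabilizer in $H$ and $R_X$ the unipotent radical of $P_X$. Thus $P_X/R_X=\GL(X)$. Put $U_X=U\cap P_X$. If $X$ is graded and $NX\subset X$, then
\begin{equation}\label{eq:restrict}
U_X\to U(X)\ \text{ is onto, and $\psi_U|_{U_X}$ is the pullback of $\psi_{N|X}$.}
\end{equation}
Indeed, $\operatorname{Lie}P_X\to\mathfrak{gl}(X)$ is a graded surjection, and $\tr(Nz)=2\tr(Nz|X)$ for $z\in\operatorname{Lie}P_X$ because $\V/X$ is dual to $X$. Our base point is the Lagrangian
\[
Y=\Delta\oplus\V_{>0},\qquad \Delta=V(e_0+e').
\]
Write $P=P_Y$ and $U'=U_Y$, so that $\delta_P=|\det|^\alpha$ on $\GL(Y)$. The Lie algebra of $R_Y$ lies in degrees $\geq0$, so \eqref{eq:restrict} identifies $U'$ with $U(Y)$.

We regard $\cE_\tau$ as a space of smooth automorphic forms on $\GL(X)$, for any $F$-space $X$ of dimension $kc$. This does not depend on a choice of basis. We may assume that $\tau$ is unitary, since a twist only shifts $s$. Fix a maximal compact subgroup $K_H$ of $H(\A)$, which at the finite places is the stabilizer of the lattice spanned by the $v_je_i$ and $v_je'$. Let $f$ be a smooth standard section of $\Ind_{P(\A)}^{H(\A)}(\cE_\tau\delta_P^s)$; standard means that $f|_{K_H}$ is independent of $s$. Put
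\[
E(h;f,s)=\sum_{\gamma\in P(F)\bs H(F)}f(\gamma h,s).
\]
We use two general facts about Eisenstein series.
\begin{itemize}
\item[(E1)] For $\Real(s)\gg0$, the sum of the absolute values converges and has moderate growth \cite[II.1.5]{MW95}.
\item[(E2)] On the Fr\'echet space of smooth sections of a given level, $f\mapsto E(\cdot\,;f,s)$ continues to a meromorphic family of continuous maps into the functions of uniform moderate growth (Lapid \cite{Lap}; see also \cite{Wal}).
\end{itemize}
Since cusp forms decay rapidly, \eqref{eq:Z} is then a meromorphic family of continuous linear forms in $f$.

\begin{remark}
To recover the matrices of \cite{CFGK}, order the summands of $\V$ by degree. In the middle block take $Ve_0$ as the outer copy of $V$, and identify $Ve'$ with the inner copy by $-\iota$, where $\iota$ is the anti-isometry used there. Then $U$ and $\psi_U$ agree with theirs. Our $(g_1,g_2)$ and $P$ are their $(g_1,{}^\iota g_2)$ and $\delta^{-1}P\delta$, and our $f$ is their $f(\delta\,\cdot)$ up to a factor $C^s$ with $C>0$. Their group $U_0$ is a set of representatives for $U'\bs U$.
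\end{remark}

Put $\langle\varphi_1,\varphi_2\rangle=\int_{[G]}\varphi_1\overline{\varphi_2}$ and $f_\Lambda(h,s)=\int_{[U']}f(uh,s)\psi_U(u)\,du$.

\begin{theorem}\label{thm:unfold}
For $\Real(s)\gg0$, $Z(s,\varphi_1,\varphi_2,f)$ equals the absolutely convergent integral
\begin{equation}\label{eq:unfolded}
\int_{G(\A)}\int_{U'(\A)\bs U(\A)}\langle\varphi_1,\pi(g)\varphi_2\rangle\,f_\Lambda(u(1,g),s)\,\psi_U(u)\,du\,dg .
\end{equation}
\end{theorem}
The proof is given in \S~\ref{unfolding}.

\subsection{Generalized Speh representations}\label{speh}
We use the following observation twice, for rational points over a local and over a global field.
\begin{itemize}
\item[$(*)$] Every $U(X)$-orbit of flags in a graded space $X$, and every $U$-orbit of Lagrangians in $\V$, has exactly one graded member.
\end{itemize}
Existence is the Bruhat decomposition, since the Levi subgroup preserving the grading carries coordinate flags to graded flags. Uniqueness holds because the unipotent group does not change the associated graded of a subspace.

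For the next lemma let $F$ be a $p$-adic field. For an invertible matrix $m$ write $\val m=\val(\det m)$ and $|m|=|\det m|$. Put
\[
Y^j=\ker(N^j|Y)=Y_{\geq k-j}\qquad(0\leq j\leq k).
\]
If $p$ stabilizes this flag, let $p_j$ be its action on $Y^j/Y^{j-1}\cong V$. Let $\cR$ be a commutative $\C$-algebra and $x\in(\cR^\times)^k$. Denote by $\sigma_x$ the representation of $\GL(Y)$, on locally constant $\cR$-valued functions, induced from the character $p\mapsto\prod_jx_j^{\val p_j}$ of the stabilizer of the flag.

\begin{lemma}\label{lem:speh}
\begin{enumerate}
\item Give $Y$ any grading, and let $T$ be of degree one with $T^k\neq0$. Then the twisted Jacquet module of $\sigma_x$ with respect to $(U(Y),\psi_T^{-1})$ is zero.
\item For $\xi\in\sigma_x$, the integral of $\xi\psi_U$ over a sufficiently large compact open subgroup of $U'$ does not depend on the subgroup. Its value $\lambda_x(\xi)$ identifies the twisted Jacquet module of $\sigma_x$ with respect to $(U',\psi_U^{-1})$ with $\cR$.
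\end{enumerate}
\end{lemma}

\begin{proof}
The space $\sigma_x$ consists of the sections of an equivariant sheaf on the variety of flags $(X^j)$ with $\dim X^j=jc$. Unipotent stabilizers act trivially on the stalks. So a $U(Y)$-orbit carries a nonzero equivariant distribution only if $\psi_T$ is trivial on its stabilizers; call such an orbit relevant. For an algebraic action, if no orbit carries a nonzero equivariant distribution, then neither does the whole space \cite[6.9, 6.15]{BZ}. Hence the sections over a closed invariant set without relevant orbits have zero twisted Jacquet module.

By $(*)$ a relevant orbit contains a graded flag $(X^j)$. The Lie algebra $\mathfrak q$ of its stabilizer in $\GL(Y)$ is graded. Under the trace form, $T$ is orthogonal to $\mathfrak q_{-1}$ by relevance, and to the other $\mathfrak q_i$ by degree. Thus $T\in\mathfrak q^\perp$, which means that $TX^j\subset X^{j-1}$ for all $j$. This gives $T^k=0$ and proves (1).

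In (2) we have $T=N|Y$. Then $X^j\subset Y^j$, and equality holds by dimension. So the only relevant orbit is the open cell, on which $U'$ acts freely. By exactness, $\sigma_x$ has the same twisted Jacquet module as its subspace $C_c^\infty(U',\cR)$, and integration against $\psi_U$ identifies this module with $\cR$. In particular every $\xi$ is the sum of an element of this subspace and finitely many vectors $u\xi'-\psi_U^{-1}(u)\xi'$. Such a vector has integral zero over any compact open subgroup containing $u$.
\end{proof}

We return to the number field and quote two facts about $\cE_\tau$.
\begin{itemize}
\item[(S1)] It is irreducible. If $\tau_\nu$ is unramified with Satake parameter $\chi=(\chi_1,\ldots,\chi_k)$, then $(\cE_\tau)_\nu$ is unramified with parameters $\chi_jq_\nu^{(c+1)/2-i}$, $1\leq i\leq c$, $1\leq j\leq k$ \cite{MW89}.
\item[(S2)] The functional $\Lambda(\varphi)=\int_{[U']}\varphi(u)\psi_U(u)\,du$ is nonzero on $\cE_\tau$ (\cite[Proposition~5.3]{Gin}, \cite{JL}).
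\end{itemize}
The second is used only for the nonvanishing and continuation of $Z_S$. In (S1) we have
\begin{equation}\label{eq:JS}
|\chi_i/\chi_j|<q_\nu\quad\text{for all $i,j$}
\end{equation}
by \cite[Corollary~2.5]{JS}. As observed in \cite{CFGK}, no two of the segments defining $\sigma_\chi$ are then linked, so $\sigma_\chi$ is irreducible \cite[Theorem~4.2]{Zel}. Comparing Satake parameters gives $(\cE_\tau)_\nu\cong\sigma_\chi$.

\begin{corollary}\label{cor:speh}
Let $\varphi\in\cE_\tau$.
\begin{enumerate}
\item If $X$ is graded of dimension $kc$, and $T$ is of degree one with $T^k\neq0$, then $\int_{[U(X)]}\varphi(u)\psi_T(u)\,du=0$.
\item Let $\SL(V)$ act diagonally on $Y\cong V^k$. Then $\Lambda(g\varphi)=\Lambda(\varphi)$ for all $g\in\SL(V)(\A)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix one unramified place $\nu$. Part (1) follows from Lemma~\ref{lem:speh}(1) at $\nu$. The perfect group $\SL(V)(F_\nu)$ acts trivially on the one-dimensional module of Lemma~\ref{lem:speh}(2). So the continuous function $g\mapsto\Lambda(g\varphi)$ is left invariant under $\SL(V)(F_\nu)$, as well as under $\SL(V)(F)$. By strong approximation it is constant.
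\end{proof}

\subsection{Unfolding of the integral}\label{unfolding}
We prove Theorem~\ref{thm:unfold}. By (E1) and the decay of cusp forms, all the sums and integrals below converge absolutely for $\Real(s)\gg0$.

For $X=\gamma^{-1}Y$ with $\gamma\in H(F)$, put $f_X(h)=f(\gamma h,s)$. This function is left invariant under $R_X(\A)$, and $m\mapsto f_X(mh)$ is a form in $\cE_\tau$ on $\GL(X)$, times a power of $|\det|$. We have $E=\sum_Xf_X$. Collecting $U(F)$-orbits by $(*)$, we obtain
\[
\int_{[U]}E(uh;f,s)\psi_U(u)\,du=\sum_{X\text{ graded}}I_X(h),
\]
where
\[
I_X(h)=\int_{U_X(\A)\bs U(\A)}f_X^\psi(uh)\psi_U(u)\,du,\qquad f_X^\psi(h)=\int_{[U_X]}f_X(uh)\psi_U(u)\,du .
\]

\emph{Step 1: $f_X^\psi=0$ unless $NX\subset X$.} The Lie algebras of $P_X$ and $R_X$ are graded, and are orthogonal complements in $\operatorname{Lie}H$ for the trace form. If $N\notin\operatorname{Lie}P_X$, there is therefore $z\in\operatorname{Lie}R_X$ of degree $-1$ with $\tr Nz\neq0$. Then $\psi_U$ is nontrivial on $(U\cap R_X)(\A)$, and $f_X^\psi=0$.

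\emph{Step 2: $f_X^\psi=0$ unless $X=D\oplus\V_{>0}$ for a Lagrangian $D\subset\V_0$.} We may assume $NX\subset X$. By \eqref{eq:restrict}, $f_X^\psi(h)$ is a Fourier coefficient of $\cE_\tau$ along $(U(X),\psi_{N|X})$. Since $N^k$ is injective on $\V_{<0}$, Corollary~\ref{cor:speh}(1) shows that it vanishes unless $X\subset\V_{\geq0}$. In that case $X=X^\perp\supset\V_{>0}$.

\emph{Step 3: the terms with $D\cap Ve'\neq0$ do not contribute to $Z$.} Write $D\cap Ve'=Ae'$ and $D=Ae'\oplus D'$. The subspace $A\subset V$ is isotropic and nonzero, so its stabilizer is a proper parabolic subgroup of $G$. Its unipotent radical $R$ acts trivially on $A$ and on $A^\perp/A$. Since $D\subset Ve_0\oplus A^\perp e'$, the group $(1,R)$ stabilizes $X$, and acts on it through the abelian group
\[
\mathcal N=1+\Hom(D',Ae')\subset\GL(X).
\]
This group normalizes $U(X)$ and commutes with $N|X$.

Expand the $(U(X),\psi_{N|X})$-coefficient of a form in $\cE_\tau$ along $[\mathcal N]$. The terms are indexed by $T\in\Hom(Ae',D')$. Regrade $X$ by moving $Ae'$ to degree $-1$. This replaces $U(X)$ by $U(X)\mathcal N$, and the term indexed by $T$ is the coefficient attached to the degree one map $N+T$. On $Ae'$ we have $(N+T)^k=N^{k-1}T$, and $N^{k-1}$ is injective on $D'$. By Corollary~\ref{cor:speh}(1), only $T=0$ survives.

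Hence $f_X^\psi$, and with it $I_X$, is left invariant under $(1,R(\A))$. The stabilizer $\Gamma$ of $X$ in the second copy of $G(F)$ contains $R(F)$, and normalizes $R$ because it preserves $A$. For fixed $g_1$, the $(1,G(F))$-orbit of $X$ contributes
\[
\int_{\Gamma\bs G(\A)}\overline{\varphi_2(g_2)}\,I_X((g_1,g_2))\,dg_2 .
\]
This factors through the constant term of $\varphi_2$ along $R$, so it is zero.

\emph{Step 4: the remaining terms.} If $D\cap Ve'=0$, then $D$ is the graph of an isometry $\gamma$ of $V$, and $X=(1,\gamma)Y$. Since $X$ lies in the $H(F)$-orbit of $Y$, we have $\det\gamma=1$. So these $X$ form one free orbit of $(1,G(F))$, and
\[
Z(s,\varphi_1,\varphi_2,f)=\int_{[G]}\int_{G(\A)}\varphi_1(g_1)\overline{\varphi_2(g_2)}\,I_Y((g_1,g_2))\,dg_2\,dg_1 .
\]
The element $(g_1,g_1)$ lies in $P$ and acts diagonally on $Y$. By Corollary~\ref{cor:speh}(2), $f_Y^\psi=f_\Lambda$ is left invariant under it, and hence so is $I_Y$. The substitution $g_2=g_1g$ now gives \eqref{eq:unfolded}.\qed

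\section{The local factors with unramified data}\label{local}

\subsection{Preliminaries and the local formula}\label{prelim}
Except in \S~\ref{euler}, $F$ is now a $p$-adic field with integers $\cO$ and residue field of order $q$, and $\psi$ has conductor $\cO$. We allow $p=2$. Let $K\subset H$ and $K_G\subset G$ be the stabilizers of the standard lattices. Haar measures give volume $1$ to integral points.

Let $\pi$ be an irreducible unramified representation of $G$, and $\omega$ the zonal spherical function of $\pi^\vee$. Let $B=T_GN_G$ be the upper triangular Borel subgroup of $G$, and write $\theta v_i=\theta_iv_i$ for $\theta\in T_G$. There are $y_1,\ldots,y_n\in\C^\times$ such that
\begin{equation}\label{eq:omega}
\omega(g)=\int_{K_G}\beta(\kappa g)\,d\kappa,\qquad
\beta(r\theta\kappa)=\delta_B^{1/2}(\theta)\prod_{i=1}^ny_i^{\val\theta_i}\quad(r\in N_G,\ \kappa\in K_G).
\end{equation}
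The Satake parameter of $\pi$ has eigenvalues $y_i^{\pm1}$, together with $1$ if $G=\Sp_{2n}$.

Let $\tau$ be unramified, with Satake parameter $\chi$ satisfying \eqref{eq:JS}. Denote by $\xi^0$ the spherical vector of $\sigma_\chi$, or of any $\sigma_x$, with $\xi^0(1)=1$.

\begin{theorem}\label{thm:unr}
We have $\lambda_\chi(\xi^0)\neq0$. Put $W(p\kappa,s)=\delta_P^{s+1/2}(p)\lambda_\chi(p\xi^0)/\lambda_\chi(\xi^0)$ for $p\in P$ and $\kappa\in K$. Then, wherever the integral converges absolutely,
\begin{equation}\label{eq:unr}
\int_G\int_{U'\bs U}\omega(g)\,W(u(1,g),s)\,\psi_U(u)\,du\,dg=\frac{L(\alpha s+\frac12,\pi\times\tau)}{b(s,\tau)}.
\end{equation}
\end{theorem}
This is proved in \S~\ref{computation}. We first deduce the main theorem from it.

\subsection{Proof of Theorem~\ref{thm:main}}\label{euler}
Let $\nu\notin S$. By Lemma~\ref{lem:speh}(2), $\Lambda$ is a multiple of $\lambda_\chi$ as a function of the component at $\nu$, and $\lambda_\chi(\xi^0)\neq0$. Applying this one place at a time gives
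\[
f_\Lambda(h,s)=f_\Lambda(h_S,s)\prod_{\nu\notin S}W_\nu(h_\nu,s).
\]
Also $\langle\varphi_1,\pi(g)\varphi_2\rangle=\langle\varphi_1,\pi(g_S)\varphi_2\rangle\prod_{\nu\notin S}\omega_\nu(g_\nu)$. So the integrand of \eqref{eq:unfolded} factors, and we may assume that it is not identically zero. Since it is integrable, $Z_S$ and all the integrals \eqref{eq:unr} converge absolutely, and their product is $Z$. Now Theorem~\ref{thm:unr} gives \eqref{eq:main}.

Fix $s_0$, and take $\varphi_1=\varphi_2\neq0$. By (S2), $\Lambda$ is nonzero on some pure tensor. By the previous paragraph it remains nonzero when the components outside $S$ are replaced by $\xi^0$. Hence there is a smooth section $f$, unramified outside $S$, with $f_\Lambda(1,s_0)\neq0$.

The map $(u,g)\mapsto Pu(1,g)$ identifies $(U'\bs U)\times G$ with an open subset of $P\bs H$. Indeed, by $(*)$ and Step~4 its image corresponds to the Lagrangians transversal to $\V_{<0}\oplus Ve'$. Multiply $f$ by a nonnegative smooth bump function on $P(F_S)\bs H(F_S)$, concentrated near the base point. We obtain a smooth standard section $f_0$ for which the integrand of $Z_S$ has compact support. So $Z_S(s,\varphi_1,\varphi_2,f_0)$ is entire. By continuity it is nonzero at $s_0$ if the support is small enough.

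By (E2) and \eqref{eq:main} for $f_0$, the quotient $L^S/b^S$ continues meromorphically. It is not identically zero, so \eqref{eq:main} now continues $Z_S$ for all data, as a meromorphic family of continuous linear forms in $f$.

Finally, consider the finitely many Laurent coefficients of $Z_S$ at $s_0$ in degrees $\leq0$. They define a continuous linear map from the sections of the level of $f_0$ to a finite-dimensional space. The dense subspace of $K_H$-finite sections has the same image. So some $K_H$-finite section has the same coefficients as $f_0$, and for it $Z_S$ is holomorphic and nonzero at $s_0$.\qed

\subsection{The computation of the integral}\label{computation}
Let $x_1,\ldots,x_k$ be variables, and put
\[
t_j=x_j/x_{j+1}\quad(j<k),\qquad t_k=x_k,\qquad \cS=\C[[t_1,\ldots,t_k]].
\]
Let $Q\subset P$ be the stabilizer in $H$ of the flag $(Y^j)$, and define
\[
\ff(p\kappa)=\delta_Q^{1/2}(p)\prod_{j=1}^kx_j^{\val p_j}\qquad(p\in Q,\ \kappa\in K).
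\]
Thus $\ff(h)$ is a positive multiple of $\prod_jt_j^{d_j(h)}$, where $d_j(p\kappa)=\val(p|Y^j)$. We need three lemmas, which are proved in \S\S~\ref{proof support}--\ref{proof B}.

\begin{lemma}\label{lem:support}
On the group $U\cdot(1,G)$ we have $d_j\geq0$ for all $j$. The fibers of $(d_1,\ldots,d_k)$ on this group are compact, and the fiber over $0$ is $(U\cap K)(1,K_G)$. The fibers of $d_k$ are compact modulo left translation by $U'$.
\end{lemma}

The other two lemmas are the rank one calculations. Put
\begin{align*}
\sa(t)&=\prod_{l=1}^{c}(1-q^{-l}t),\\
\zeta(x)&=\left[\frac{1-q^{-n-1/2}x}{1-q^{-1/2}x}\right]_{\Sp}\ \prod_{i=1}^n\frac{1-q^{1-2i}x^2}{(1-q^{-1/2}xy_i)(1-q^{-1/2}xy_i^{-1})}.
\end{align*}

\begin{lemma}\label{lem:A}
Let $\xi$ be the right $\GL_{2c}(\cO)$-invariant function on $\GL_{2c}$ with
\[
\xi\left(\begin{smallmatrix}m_1&*\\&m_2\end{smallmatrix}\right)=|m_1|^{c/2}|m_2|^{-c/2}x_1^{\val m_1}x_2^{\val m_2}.
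\]
For $m\in\GL_{2c}$ and $|x_1/x_2|$ small, the integral
$\int_{\Mat_c}\xi\left(\left(\begin{smallmatrix}1&\\z&1\end{smallmatrix}\right)m\right)\psi(\tr z)\,dz$
converges absolutely. It equals $\sa(x_1/x_2)$ times a symmetric Laurent polynomial in $x_1,x_2$.
\end{lemma}

\begin{lemma}\label{lem:B}
Let $k=1$, and write $x=x_1$ and $\phi=\ff$. For $h\in H$ and $|x|$ small, the integral
$\int_G\phi((1,g)h)\,\omega(g)\,dg$
converges absolutely. It equals $\zeta(x)$ times a Laurent polynomial invariant under $x\mapsto x^{-1}$.
\end{lemma}

By Lemma~\ref{lem:support}, $\ff(u(1,g))$ lies in $\cS$, and each of its coefficients is a locally constant, compactly supported function of $(u,g)$. We may therefore integrate it coefficient by coefficient, and in any order. The following proposition is the main step.

\begin{proposition}\label{prop:formal}
In the ring $\cS$,
\begin{align}
\int_{U'}\ff(u)\psi_U(u)\,du&=\prod_{i<j}\sa(x_i/x_j),\label{eq:D0}\\
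\int_G\int_U\omega(g)\,\ff(u(1,g))\,\psi_U(u)\,du\,dg&=\prod_{i<j}\sa(x_i/x_j)\,\sa(x_ix_j)\ \prod_i\zeta(x_i).\label{eq:D}
\end{align}
\end{proposition}

\begin{proof}
Denote the left and right sides of \eqref{eq:D} by $\cZ$ and $\mathcal D$. Both have constant term $1$; for $\cZ$ this follows from Lemma~\ref{lem:support}.

For $j<k$ let $w_j$ interchange $x_j$ and $x_{j+1}$, and put $\zeta_j=\sa(t_j)$. Let $w_k$ invert $x_k$, and put $\zeta_k=\zeta(t_k)$. Call an element of $\cS$ \emph{$w_j$-invariant} if the coefficients of $x^\mu$ and $w_j(x^\mu)$ agree for all $\mu\in\Z^k$, where monomials outside $\cS$ have coefficient $0$. These elements form a subring. By the geometric series, this subring contains the inverse of each of its elements with constant term $1$. The series $\mathcal D/\zeta_j$ is $w_j$-invariant, since $w_j$ permutes its factors. We claim that $\cZ/\zeta_j$ is $w_j$-invariant as well.

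Let $Q_j\supset Q$ be the stabilizer of the $Y^i$ with $i\neq j$. First let $j<k$. The group $U'=U(Y)$ contains
\[
U^j=1+\Hom(Y_{k-j},Y_{k-j-1})\cong\Mat_c .
\]
This subgroup lies in $Q_j$. It acts on $Y^{j+1}/Y^{j-1}=V\oplus V$ by the matrices $\left(\begin{smallmatrix}1&\\z&1\end{smallmatrix}\right)$, and $\psi_U$ restricts to $\psi(\tr z)$ on it. Write any $h\in H$ as $p\kappa$ with $p\in Q_j$ and $\kappa\in K$, and let $m$ be the action of $p$ on $Y^{j+1}/Y^{j-1}$. By induction in stages, $\int_{U^j}\ff(uh)\psi_U(u)\,du$ is the integral of Lemma~\ref{lem:A} in the variables $x_j,x_{j+1}$, times a constant and a monomial in the other variables. So its quotient by $\zeta_j$ is $w_j$-invariant. Integrating over $U^j$ first in $\cZ$ proves the claim for $j<k$.

For $j=k$, replace $u(1,g)$ by $(1,g)u$ in $\cZ$. This is allowed because $(1,g)$ preserves $\psi_U$ and $du$. The Levi subgroup of $Q_k$ has a factor acting on $\V_0$, which is the group $H$ of the case $k=1$ and contains $(1,G)$. Write $u=p\kappa$ with $p\in Q_k$. Then $\int_G\ff((1,g)u)\omega(g)\,dg$ is an integral of Lemma~\ref{lem:B} in the variable $x_k$, times a constant and a monomial in the other variables. Dividing by $\zeta_k$ and integrating over $U$ proves the claim for $j=k$.

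It follows that $\cZ/\mathcal D$ is $w_j$-invariant for every $j$. So the set of its exponents is stable under the group of signed permutations. Each orbit of this group has sum zero. But in the coordinates $t_j$ all the exponents are nonnegative. Hence only the exponent $0$ occurs, and $\cZ=\mathcal D$.

The same argument, in $\C[[t_1,\ldots,t_{k-1}]]$ and with $w_1,\ldots,w_{k-1}$, proves \eqref{eq:D0}. Here the exponents have total degree $0$ in $x$, so their orbits under permutations again have sum zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unr}]
Apply Lemma~\ref{lem:speh}(2) with $\cR=\C[x_1^{\pm1},\ldots,x_k^{\pm1}]$. For $h\in U\cdot(1,G)$, written as $p\kappa$ with $p\in P$, it shows that
\[
J(h)=\int_{U'}\ff(uh)\psi_U(u)\,du=\delta_P^{1/2}(p)\,\lambda_x(p\xi^0)
\]
is a Laurent polynomial, homogeneous of degree $d_k(h)$. Since $\lambda_x$ is an integral over a large compact subgroup, it commutes with specialization of $x$. So \eqref{eq:D0} and \eqref{eq:JS} give
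\[
\lambda_\chi(\xi^0)=\prod_{i<j}\sa(\chi_i/\chi_j)\neq0,
\]
and the value of $J(h)$ at $x=q^{-\alpha s}\chi$ is $\lambda_\chi(\xi^0)W(h,s)$.

Let $\Omega_d\subset(U'\bs U)\times G$ be the set where $d_k=d$. It is compact by Lemma~\ref{lem:support}. The part of degree $d$ of the left side of \eqref{eq:D} is
\[
\int_{\Omega_d}\omega(g)J(u(1,g))\psi_U(u)\,du\,dg,
\]
which is a finite sum of Laurent polynomials. We may therefore set $x=q^{-\alpha s}\chi$ in each degree of \eqref{eq:D}, divide by $\lambda_\chi(\xi^0)$, and sum over $d$. The left side of \eqref{eq:unr} is thus equal to
\[
\prod_{i<j}\sa(x_ix_j)\prod_i\zeta(x_i)\qquad\text{at }x=q^{-\alpha s}\chi .
\]
The denominators of the $\zeta(x_i)$ give $L(\alpha s+\frac12,\pi\times\tau)$, and the bracketed numerators give the inverse of the bracketed factor of $b(s,\tau)$. What remains is the product of the factors $1-q^{-l}x_ix_j$ for $1\leq l\leq2n$, over $i<j$ if $l$ is even and over $i\leq j$ if $l$ is odd. These give the inverses of the exterior and symmetric square factors of $b(s,\tau)$.
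\end{proof}

\subsection{Proof of Lemma~\ref{lem:support}}\label{proof support}
We use the classical description of Iwasawa coordinates by minors. Let $\eta_j$ be a vector of norm $1$ spanning $\bigwedge^{jc}Y^j$, for the sup norm on $\bigwedge^{jc}\V$. Then $q^{d_j(h)}=\|h^{-1}\eta_j\|$. Put
\[
C^j=\V_{<k-j}\quad(j<k),\qquad C^k=\V_{<0}\oplus Ve'.
\]
Then $\V=Y^j\oplus C^j$, also over $\cO$. An element $h\in U\cdot(1,G)$ preserves $C^j$ and acts unipotently on $\V/C^j$. So $h^{-1}Y^j$ is the graph of a map $z_j\colon Y^j\to C^j$, and $q^{d_j(h)}$ is the largest absolute value of a minor of $z_j$, the empty minor $1$ included. In particular $d_j(h)\geq0$, and the entries of $z_j$ are bounded by $q^{d_j(h)}$.

For $v\in Y_{k-j}$ we have $h^{-1}v-v\in C^j$, so $h^{-1}v=v+z_jv$. Hence the entries of $h^{-1}|Y$ are bounded by $\max_jq^{d_j(h)}$.

Write $h^{-1}=u(1,g)$. Then $u|\V_{>0}=h^{-1}|\V_{>0}$. Since $u$ is a block unipotent isometry, its other entries are polynomials over $\Z$ in the entries of this restriction. Also $(1,g)|\Delta=u^{-1}h^{-1}|\Delta$. Thus all entries of $u$ and $g$ are polynomials over $\Z$ in those of $h^{-1}|Y$. This proves the assertions about the fibers of $(d_1,\ldots,d_k)$.

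Finally, $d_k$ is left $U'$-invariant, and $h$ acts on $\V/C^k\cong Y$ by an element of $U(Y)=U'$. After a left translation by $U'$ we may assume that this action is trivial. Then $h^{-1}|Y=1+z_k$, so $h$ is bounded in terms of $d_k(h)$ alone.\qed

\subsection{Proof of Lemma~\ref{lem:A}}\label{proof A}
Let $\one$ be the characteristic function of the integral matrices of any given size, and put $t=x_1/x_2$. Counting Hermite normal forms gives $\int_{\GL_c}\one(w)t^{\val w}|w|^c\,dw=\sa(t)^{-1}$. Hence $\xi$ is the Godement section
\begin{equation}\label{eq:godement}
\xi(m)=\sa(t)\,x_1^{\val m}|m|^{c/2}\int_{\GL_c}\one\big((0,w)m\big)\,t^{\val w}|w|^c\,dw,
\end{equation}
as one checks on block upper triangular $m$.

By the Iwasawa decomposition we may take $m=\diag(m_1,m_1r)$. Moving $\diag(m_1,m_1)$ to the left only produces the symmetric factor $(x_1x_2)^{\val m_1}$, so we may take $m=\diag(1,r)$. Then $(0,w)\left(\begin{smallmatrix}1&\\z&1\end{smallmatrix}\right)m=(wz,wr)$. The double integral over $z$ and $w$ converges absolutely for $|t|<q^{1-c}$, and
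\[
\int_{\Mat_c}\one(wz)\psi(\tr z)\,dz=|w|^{-c}\one(w^{-1}).
\]
So the integral of the lemma equals
\[
\sa(t)\,|r|^{c/2}x_1^{\val r}\int_{\GL_c}\one(w^{-1})\one(wr)\,t^{\val w}\,dw
=\sa(t)\,|r|^{c/2}\sum_{r\cO^c\subset M\subset\cO^c}x_1^{\ell(M/r\cO^c)}x_2^{\ell(\cO^c/M)}.
\]
Here $M=w^{-1}\cO^c$ runs over lattices, and $\ell$ denotes length. The sum is empty unless $r$ is integral. In that case the finite module $\cO^c/r\cO^c$ is isomorphic to its dual, and duality exchanges the length and colength of submodules. So the sum is symmetric in $x_1,x_2$.\qed

\subsection{Proof of Lemma~\ref{lem:B}}\label{proof B}
Here $\V=Ve_0\oplus Ve'$ and $Y=\Delta$. We reduce the integral to an intertwining integral and Tate integrals. The same calculation with $|x|$ and $|y_i|$ in place of $x$ and $y_i$ proves absolute convergence for small $|x|$.

Insert \eqref{eq:omega}, and use $G=N_GT_GK_G$ and the left invariance of $\phi$ under the elements $(\kappa,\kappa)$, $\kappa\in K_G$. The integral becomes the average over $\kappa,\kappa'\in K_G$ of $I((\kappa,\kappa')h)$, where
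\[
I(h)=\int_{T_G}\phi^*((1,\theta)h)\,\delta_B^{-1/2}(\theta)\prod_iy_i^{\val\theta_i}\,d\theta,\qquad
\phi^*(h)=\int_{N_G}\phi((1,r)h)\,dr .
\]
This average is a finite sum, so it suffices to prove the assertion for $I(h)$.

\emph{The integral over $N_G$.} Put $E_i=Fv_ie_0\oplus Fv_ie'$. Let $M^*U^*$ be the parabolic subgroup of $H$ stabilizing the flag $E_1\subset E_1\oplus E_2\subset\cdots$, with Levi subgroup $M^*=\prod_{i=1}^n\GL(E_i)$. For $u\in U^*$ the Lagrangian $u^{-1}\Delta$ is the graph of a unique element of $N_G$, which is integral if $u$ is. Hence $\phi^*(h)=\int_{(U^*\cap P)\bs U^*}\phi(uh)\,du$.

Let $T^*\subset M^*$ be the torus which is diagonal in the bases $v_i(e_0+e'),\,v_ie'$ of $E_i$, $i\leq n$. It preserves $\Delta$. For $1\leq i\leq c$ let $\varepsilon_i$ be its weight on $v_i(e_0+e')$; then its weights on $E_i$ are $\varepsilon_i$ and $-\varepsilon_{c+1-i}$. So the roots in $U^*$ which are not in $P$ are the negatives of the elements of
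\[
\Sigma=\{\varepsilon_i+\varepsilon_j:\ i\leq j,\ i+j>c+1\},
\]
where $i=j$ is allowed only for $\Sp_{2n}$. Order the roots by $\varepsilon_1>\cdots>\varepsilon_c>0$. Then $\phi$ is the spherical vector of the principal series with parameters $\mu_i=q^{(c+1)/2-i}x$, and $\phi^*$ is its standard intertwining integral to the Borel subgroup $(M^*\cap P)U^*$. The Gindikin--Karpelevich formula \cite[Theorem~3.1]{Cas} gives
\begin{equation}\label{eq:GK}
\phi^*(1)=\prod_{\gamma\in\Sigma}\frac{1-q^{-1}\mu^{\gamma^\vee}}{1-\mu^{\gamma^\vee}}
=\left[\frac{1-q^{-n-1/2}x}{1-q^{-1/2}x}\right]_{\Sp}\ \prod_{l=1}^n\frac{1-q^{1-2l}x^2}{1-q^{-1}x^2}.
\end{equation}
Indeed, for $j=n+l$ the roots with $i<j$ have $\mu^{\gamma^\vee}=\mu_i\mu_j=q^{-1}x^2,\ldots,q^{2-2l}x^2$. The roots $2\varepsilon_j$ have $\mu^{\gamma^\vee}=\mu_j=q^{-1/2}x,\ldots,q^{1/2-n}x$. Each of these products telescopes.

For $i\leq n$, the sum of the roots in $\Sigma$ contains $\varepsilon_i$ with multiplicity $i-1$, and $\varepsilon_{c+1-i}$ with multiplicity $c-i+\epsilon$. So left translation by $\diag(a,a')\in T^*\cap\GL(E_i)$ multiplies $\phi^*$ by
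\[
x^{\val(a/a')}|a/a'|^{(c+\epsilon)/2}\,|a|^{1-i}|a'|^{c-i+\epsilon}=x^{\val(a/a')}|a/a'|^{1/2}\,|aa'|^{\rho_i},
\]
where $\rho_i=(c+\epsilon+1)/2-i$. Let $\xi$ be the function on $\GL(E_i)=\GL_2$ defined as in Lemma~\ref{lem:A}, with blocks of size $1$ and parameters $(x,x^{-1})$. For $u\in U^*$, $m=(m_i)\in M^*$ and $\kappa\in K$ we obtain $\phi^*(um\kappa)=\phi^*(1)\prod_i|m_i|^{\rho_i}\xi(m_i)$.

\emph{The integral over $T_G$.} From now on use the basis $v_ie_0,\,v_ie'$ of $E_i$, in which $(1,\theta)$ acts by $\diag(1,\theta_i)$. Since $\delta_B^{1/2}(\theta)=\prod_i|\theta_i|^{\rho_i}$,
\begin{equation}\label{eq:product}
I(um\kappa)=\phi^*(1)\prod_{i=1}^n|m_i|^{\rho_i}\,\mathcal T_{y_i}(m_i),
\end{equation}
where for $m\in\GL_2$ we put $\mathcal T_y(m)=\int_{F^\times}\xi(\diag(1,a)m)\,y^{\val a}\,d^\times a$. In the new basis the row $(0,w)$ in \eqref{eq:godement} becomes $(-w,w)$. The substitution $(a_1,a_2)=(-w,wa)$ gives
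\[
\mathcal T_y(m)=(1-q^{-1}x^2)\,(q^{-1/2}x)^{\val m}\iint\Phi_m(a_1,a_2)\,(q^{-1/2}xy^{-1})^{\val a_1}(q^{-1/2}xy)^{\val a_2}\,d^\times a_1\,d^\times a_2,
\]
where $\Phi_m$ is the characteristic function of the lattice $\cO^2m^{-1}$. By Tate's local theory \cite{Tate}, the double integral equals
\[
\frac{R_m(x)}{(1-q^{-1/2}xy^{-1})(1-q^{-1/2}xy)}
\]
for a Laurent polynomial $R_m$. Apply Tate's functional equation, whose $\varepsilon$-factors are $1$ here, in both variables, and interchange the variables. This shows that $R_m$ is unchanged when $x$ is replaced by $x^{-1}$ and $\Phi_m$ by its Fourier transform for the pairing $a_1a_2'-a_2a_1'$. That transform is $|m|^{-1}\Phi_m(\,\cdot\,/\det m)$. Hence $R_m(x)=x^{-2\val m}R_m(x^{-1})$, that is, $x^{\val m}R_m(x)$ is invariant under $x\mapsto x^{-1}$.

By \eqref{eq:product}, $I(h)$ is therefore an invariant Laurent polynomial times
\[
\phi^*(1)\prod_{i=1}^n\frac{1-q^{-1}x^2}{(1-q^{-1/2}xy_i)(1-q^{-1/2}xy_i^{-1})},
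\]
and by \eqref{eq:GK} this is $\zeta(x)$.\qed

\begin{thebibliography}{CFGK19}

\bibitem[BZ76]{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a local non-Archimedean field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

\bibitem[Cai21]{Cai} Y.~Cai, \emph{Twisted doubling integrals for classical groups}, Math. Z. \textbf{297} (2021); arXiv:1908.10298.

\bibitem[CFGK19]{CFGK} Y.~Cai, S.~Friedberg, D.~Ginzburg and E.~Kaplan, \emph{Doubling constructions and tensor product $L$-functions: the linear case}, Invent. Math. \textbf{217} (2019), 985--1068; arXiv:1710.00905.

\bibitem[CFK18]{CFK} Y.~Cai, S.~Friedberg and E.~Kaplan, \emph{Doubling constructions: global functoriality for non-generic cuspidal representations}, arXiv:1802.02637.

\bibitem[CFK22]{CFK22} Y.~Cai, S.~Friedberg and E.~Kaplan, \emph{The generalized doubling method: local theory}, Geom. Funct. Anal. \textbf{32} (2022), 1233--1333.

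\bibitem[Cas80]{Cas} W.~Casselman, \emph{The unramified principal series of $p$-adic groups I. The spherical function}, Compositio Math. \textbf{40} (1980), 387--406.

\bibitem[CS80]{CS} W.~Casselman and J.~Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. \textbf{41} (1980), 207--231.

\bibitem[Gin06]{Gin} D.~Ginzburg, \emph{Certain conjectures relating unipotent orbits to automorphic representations}, Israel J. Math. \textbf{151} (2006), 323--355.

\bibitem[GS18]{GS} D.~Ginzburg and D.~Soudry, \emph{Two identities relating Eisenstein series on classical groups}, arXiv:1808.01572.

\bibitem[HKP10]{HKP} T.~J. Haines, R.~E. Kottwitz and A.~Prasad, \emph{Iwahori--Hecke algebras}, J. Ramanujan Math. Soc. \textbf{25} (2010), 113--145.

\bibitem[Hou26]{Hou} A.~X. Hou, \emph{Twisted Jacquet modules and induction from Speh representations}, arXiv:2610.12221.

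\bibitem[Jac67]{Jac} H.~Jacquet, \emph{Fonctions de Whittaker associ\'ees aux groupes de Chevalley}, Bull. Soc. Math. France \textbf{95} (1967), 243--309.

\bibitem[JPSS81]{JPSS} H.~Jacquet, I.~Piatetski-Shapiro and J.~Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. \textbf{256} (1981), 199--214.

\bibitem[JS81]{JS} H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. \textbf{103} (1981), 499--558.

\bibitem[JL13]{JL} D.~Jiang and B.~Liu, \emph{On Fourier coefficients of automorphic forms of $GL(n)$}, Int. Math. Res. Not. (2013), no.~17, 4029--4071.

\bibitem[Kap26]{Kap} E.~Kaplan, \emph{Bounds for $(k,c)$ model functions over $p$-adic fields}, arXiv:2610.14744.

\bibitem[KMS03]{KMS} S.~Kato, A.~Murase and T.~Sugano, \emph{Whittaker--Shintani functions for orthogonal groups}, Tohoku Math. J. \textbf{55} (2003), 1--64.

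\bibitem[Lap08]{Lap} E.~Lapid, \emph{A remark on Eisenstein series}, in Eisenstein series and applications, Progr. Math. \textbf{258}, Birkh\"auser, 2008, 239--249.

\bibitem[LR05]{LR} E.~Lapid and S.~Rallis, \emph{On the local factors of representations of classical groups}, in Automorphic representations, $L$-functions and applications: progress and prospects, de Gruyter, 2005, 309--359.

\bibitem[LP]{LP} C.~J.~S. Loh and I.~Pikaz, \emph{Unramified $(k,c)$-functions: a generating function approach}, arXiv:2612.48162.

\bibitem[MW89]{MW89} C.~M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989), 605--674.

\bibitem[MW95]{MW95} C.~M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. \textbf{113}, Cambridge Univ. Press, 1995.

\bibitem[PSR87]{PSR} I.~Piatetski-Shapiro and S.~Rallis, \emph{$L$-functions for the classical groups}, in Explicit constructions of automorphic $L$-functions, Lecture Notes in Math. \textbf{1254}, Springer, 1987.

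\bibitem[Tat67]{Tate} J.~Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, in Algebraic number theory (J.~W.~S. Cassels and A.~Fr\"ohlich, eds.), 1967, 305--347.

\bibitem[Wal19]{Wal} N.~R. Wallach, \emph{Dependence on parameters of CW globalizations of families of Harish-Chandra modules and the meromorphic continuation of $C^\infty$ Eisenstein series}, arXiv:1902.01871.

\bibitem[Zel80]{Zel} A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980), 165--210.

\bibitem[Zlg24]{Zlg} E.~Zelingher, \emph{On a Casselman--Shalika type formula for unramified Speh representations}, arXiv:2407.07774.

\end{thebibliography}

\end{document}
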